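\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\drho}{\,d\rho_\eps}

\title{The $p$-Laplacian equation in thin domains: A direct comparison approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization and corrector theorems of Arrieta, Nakasato and Pereira for the Neumann $p$-Laplacian in the thin domain $0<x<1$, $0<y<\eps g(x/\eps^\alpha)$, where $g$ is periodic, positive, bounded and only lower semicontinuous. The equation is tested with the difference between its solution and the limit solution written in a corrected coordinate. This gives the limit problem and the strong convergence of the gradients together, for every $1<p<\infty$. The cases $\alpha=1$, $\alpha<1$ and $\alpha>1$ differ only in the choice of one vector field on the basic cell.
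\end{abstract}

\noindent\emph{Keywords:} $p$-Laplacian, thin domains, oscillatory boundary, homogenization, correctors.\\
\noindent 2020 \emph{Mathematics Subject Classification.} 35B25, 35B27, 35J92.

\section{Introduction}

Fix $\alpha>0$, $1<p<\infty$ and a positive, bounded, lower semicontinuous function $g$ of period $L$. Consider the thin domains and the basic cell
\[
R^\eps=\{(x,y):0<x<1,\ 0<y<\eps g(x/\eps^\alpha)\},\qquad
Y^*=\{(y_1,y_2):0<y_1<L,\ 0<y_2<g(y_1)\}.
\]
Write $a(\xi)=|\xi|^{p-2}\xi$ for scalars and vectors alike, with $a(0)=0$, and let $p'=p/(p-1)$. Given $f^\eps\in L^{p'}(R^\eps)$, the Neumann problem for $-\Delta_pu_\eps+|u_\eps|^{p-2}u_\eps=f^\eps$ has exactly one weak solution $u_\eps\in W^{1,p}(R^\eps)$, the minimizer of a coercive and strictly convex energy. It satisfies
\begin{equation}\label{P}
\int_{R^\eps}\{a(\nabla u_\eps)\cdot\nabla\varphi+a(u_\eps)\varphi\}\,dxdy=\int_{R^\eps}f^\eps\varphi\,dxdy,\qquad\forall\varphi\in W^{1,p}(R^\eps).
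\end{equation}

Arrieta, Nakasato and Pereira \cite{ANP} proved that, as $\eps\to0$, these solutions approach the solution $u\in W^{1,p}(0,1)$ of
\begin{equation}\label{P0}
\int_0^1\{q\,a(u')\phi'+a(u)\phi\}\,dx=\int_0^1\bar f\phi\,dx,\qquad\forall\phi\in W^{1,p}(0,1),
\end{equation}
where $\bar f$ is an averaged limit of the forcing terms. They also proved that $\nabla u_\eps$ is strongly approximated by a corrector, which can be written as $W_\eps(x,y)=u'(x)E(x/\eps^\alpha,y/\eps)$. With $\av{\cdot}$ denoting the mean over $(0,L)$, $g_0=\min g$, and $v$ the solution of the cell problem \eqref{cell}, the coefficient and the field are as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
 & q & E\\ \hline
\text{resonant case, }\alpha=1 & \displaystyle\frac1{|Y^*|}\int_{Y^*}|\nabla v|^{p-2}\partial_{y_1}v & \nabla v\\
\text{weak oscillation, }\alpha<1 & \displaystyle\frac{1}{\av{g}\av{g^{1-p'}}^{p-1}} & \displaystyle\Big(\frac{g^{1-p'}(y_1)}{\av{g^{1-p'}}},0\Big)\\
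\text{strong oscillation, }\alpha>1 & \displaystyle\frac{g_0}{\av{g}} & (\mathbf 1_{\{y_2<g_0\}},0)
\end{array}
\]
The full statements are Theorems \ref{thres}, \ref{thweak} and \ref{thstrong} below, with their corollaries.

The subject goes back to Hale and Raugel \cite{HR}, who treated thin domains without oscillations. For $p=2$, the resonant case is studied in \cite{ACPS}, the strongly oscillating one in \cite{AP}, and all three cases, by unfolding, in \cite{AV}. Thin films with oscillating profile were analyzed by $\Gamma$-convergence in \cite{AnB}. For general $p$, the two proofs closest to our subject are that of \cite{ANP} and that of Nakasato and Pereira \cite{NP}, which uses extension operators and covers $\alpha=1$ with $g\in C^1$. Both extract weak limits of the solutions and of the fluxes, and then identify the limit flux by monotonicity. In \cite{ANP} this rests on the compactness theorems of \cite{AV} when $\alpha\le1$, and on a separate argument when $\alpha>1$. The method has since been extended to other geometries \cite{NP2,NP3}.

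Our purpose is a simpler proof under the same hypotheses. We start from $u$ and test \eqref{P} with
\[
u_\eps-u\circ X_\eps ,
\]
where $X_\eps$ is a uniformly small perturbation of the coordinate $x$ whose gradient is close to $E(x/\eps^\alpha,y/\eps)$. Two features of a one-dimensional limit make this work. First, $u$ is automatically $C^1$, so $u\circ X_\eps$ is admissible without any regularization. Second, $a(E)$ has the same flux through every vertical section of the cell, so that on functions of $x$ alone the principal term is \emph{exactly} that of \eqref{P0}. As a result there is no two-scale compactness theorem, no extension operator, no weak limit to identify, and no distinction between $p\geq2$ and $p<2$. The only compactness used for functions is that of the embedding $W^{1,p}(0,1)\subset L^p(0,1)$. The unfolding operator serves only to put hypotheses and conclusions in the form they have in \cite{ANP}.

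Several ingredients are borrowed. Estimating the residual of an approximate solution is a classical method; Pereira and Silva \cite{PS} use it in these domains for $p=2$, $\alpha=1$ and smooth data. The use of oscillating test functions and monotonicity to obtain correctors comes from \cite{MT,DD}. Composing the limit solution with harmonic coordinates is an idea from linear homogenization, see \cite{AlB}. The vertical mean of Lemma \ref{mean}, and the use of the cut above a minimum point of $g$ in Section \ref{sstrong}, are taken from \cite{AV,ANP}. The integration by parts in Section \ref{sweak} is standard in two-scale convergence \cite{Al}. Our contribution is to combine these into one comparison argument that needs no regularity and covers the three cases. No result of the works just cited is used in the proofs.

Section \ref{sbasic} contains the notation and the comparison argument. Sections \ref{sres}, \ref{sweak} and \ref{sstrong} apply it to the resonant, weak and strong cases respectively.

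\section{Notations and Basic Facts}\label{sbasic}

Throughout, $\eps\in(0,1)$ runs through an arbitrary sequence tending to zero, $\delta=\eps^\alpha$, and $C$ denotes constants independent of $\eps$. The standing assumption on the profile is

\medskip
($\mathbf{H_g}$) {\sl $g:\R\to\R$ is $L$-periodic and lower semicontinuous, and $0<g_0:=\min g\le g_1:=\sup g<\infty$.}
\medskip

\noindent
In particular $R^\eps$, $Y^*$ and the strip $S=\{(y_1,y_2):0<y_2<g(y_1)\}$ are open, and $|Y^*|=L\av g$. Functions on $Y^*$ are extended to $S$ by periodicity. The space $W^{1,p}_\#(Y^*)$ consists of the functions in $W^{1,p}(Y^*)$ whose extension lies in $W^{1,p}_{loc}(S)$, that is, whose lateral traces agree for $0<y_2<g(0)$.

On $R^\eps$ we use the measure $d\rho_\eps=\eps^{-1}dxdy$. We write $\tn{\cdot}_s$ for the norm of $L^s(R^\eps,\rho_\eps)$ and set $\tn{\varphi}_{1,p}^p=\tn{\varphi}_p^p+\tn{\nabla\varphi}_p^p$. A sequence $\varphi_\eps\in W^{1,p}(R^\eps)$ is called \emph{bounded} if $\tn{\varphi_\eps}_{1,p}\le C$. For $\Phi$ defined on $Y^*$ we put $[\Phi]_\eps(x,y)=\Phi(x/\delta,y/\eps)$. Since $(0,1)$ is covered by at most $1+1/(\delta L)$ periods,
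\begin{equation}\label{osc}
\tn{[\Phi]_\eps}_s^s\le(1+1/L)\,\|\Phi\|_{L^s(Y^*)}^s,\qquad1\le s<\infty.
\end{equation}

We need two elementary lemmas.

\begin{lemma}\label{mean}
For $\varphi\in W^{1,p}(R^\eps)$ let $M\varphi(x)=\frac1{\eps g_0}\int_0^{\eps g_0}\varphi(x,y)\,dy$. Then $(M\varphi)'=M(\partial_x\varphi)$ and
\[
\|M\varphi\|_{W^{1,p}(0,1)}\le C\tn{\varphi}_{1,p},\qquad
\tn{\varphi-M\varphi}_p\le\eps g_1\tn{\partial_y\varphi}_p .
\]
\end{lemma}

\begin{proof}
The identity and the first bound follow from Fubini's theorem and H\"older's inequality in the rectangle $(0,1)\times(0,\eps g_0)\subset R^\eps$. For a.e.\ $x$, the function $\varphi(x,\cdot)$ is absolutely continuous on $(0,\ell)$, where $\ell=\eps g(x/\delta)$. Hence $|\varphi-M\varphi|\le\int_0^\ell|\partial_y\varphi|\,dy$ there, and $\int_0^\ell|\varphi-M\varphi|^pdy\le\ell^p\int_0^\ell|\partial_y\varphi|^pdy$. Integrate in $x$.
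\end{proof}

\begin{lemma}\label{mono}
Let $m(\xi,\zeta)=(a(\xi)-a(\zeta))\cdot(\xi-\zeta)$ for $\xi,\zeta\in\R^n$. Then $m\ge0$, and for each $\eta>0$ there is $C_\eta$ such that
\[
|\xi-\zeta|^p+|a(\xi)-a(\zeta)|^{p'}\le\eta\,(|\xi|^p+|\zeta|^p)+C_\eta\,m(\xi,\zeta).
\]
\end{lemma}

\begin{proof}
Since $a$ is the gradient of the strictly convex function $|\xi|^p/p$, we have $m>0$ for $\xi\ne\zeta$. All terms are continuous and homogeneous of degree $p$, so we may assume $|\xi|^p+|\zeta|^p=1$. The part of this set where the left side is at least $\eta$ is compact and misses the diagonal. There the left side divided by $m$ is bounded.
\end{proof}

In the three cases, the assumptions of \cite{ANP} on the forcing terms will be seen to imply

\medskip
($\mathbf{H_f}$) {\sl $\eps\tn{f^\eps}_{p'}\to0$, and $\displaystyle F^\eps(x):=\frac1\eps\int_0^{\eps g(x/\delta)}f^\eps(x,y)\,dy\rightharpoonup\av g\bar f$ weakly in $L^{p'}(0,1)$.}
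\medskip

\noindent
The next proposition contains the whole passage to the limit. Its three conditions involve neither $u_\eps$ nor $f^\eps$. They say that $[E]_\eps$ is almost a gradient, and that $[a(E)]_\eps$ has constant flux and is almost divergence free.

\begin{proposition}\label{main}
Assume {\rm($\mathbf{H_g}$)} and {\rm($\mathbf{H_f}$)}. Let $q>0$ and $E\in L^p(Y^*)^2$, put $J=(J_1,J_2)=a(E)$, and suppose that:
\begin{itemize}
\item[\rm(A)] there are $X_\eps\in W^{1,p}(R^\eps)$ with $\|X_\eps-x\|_{L^\infty(R^\eps)}\to0$ and $\tn{\nabla X_\eps-[E]_\eps}_p\to0$;
\item[\rm(B)] $\displaystyle\int_0^{g(y_1)}J_1(y_1,y_2)\,dy_2=q\av g$ for a.e.\ $y_1$;
\item[\rm(C)] $\displaystyle\int_{R^\eps}\sigma(x)\,[J]_\eps\cdot\nabla r_\eps\drho\to0$ for every $\sigma\in C_0^\infty(0,1)$ and every bounded sequence $r_\eps$ with $Mr_\eps=0$.
\end{itemize}
Let $u$ be the solution of \eqref{P0} and $W_\eps=u'(x)[E]_\eps$. Then $u\in C^1[0,1]$ and
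\begin{equation}\label{conv}
\tn{u_\eps-u}_p+\tn{\nabla u_\eps-W_\eps}_p+\tn{a(\nabla u_\eps)-a(W_\eps)}_{p'}\to0 .
\end{equation}
\end{proposition}

Note that, by Lemma \ref{mean}, any sequence $r_\eps$ as in (C) satisfies
\begin{equation}\label{small}
\tn{r_\eps}_p\le C\eps .
\end{equation}

\begin{proof}
\emph{Step 1: the comparison function.}
Problem \eqref{P0} has a unique solution, again by convex minimization. The equation says that $a(u')$ belongs to $W^{1,p'}(0,1)$ and vanishes at $0$ and $1$. So $u'$ is continuous on $[0,1]$ and vanishes at both ends. Extending $u$ by constants, we obtain $u\in C^1(\R)$ with $u'$ bounded and uniformly continuous. Let $w_\eps=u\circ X_\eps\in W^{1,p}(R^\eps)$. By the chain rule,
\[
\nabla w_\eps-W_\eps=u'(X_\eps)\,(\nabla X_\eps-[E]_\eps)+(u'(X_\eps)-u'(x))\,[E]_\eps .
\]
Thus (A) and \eqref{osc} give
\begin{equation}\label{w}
\tn{w_\eps-u}_p+\tn{\nabla w_\eps-W_\eps}_p\to0 ,
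\end{equation}
and in particular $w_\eps$ is bounded. So is $u_\eps$, because \eqref{P}, Lemma \ref{mean} and ($\mathbf{H_f}$) yield
\[
\tn{u_\eps}_{1,p}^p=\int_0^1F^\eps Mu_\eps\,dx+\int_{R^\eps}f^\eps(u_\eps-Mu_\eps)\drho\le C\tn{u_\eps}_{1,p}.
\]

\emph{Step 2: the residual.}
Put $\varphi_\eps=u_\eps-w_\eps$. We show that $\mathcal R_\eps(\varphi_\eps)\to0$, where
\[
\mathcal R_\eps(\varphi)=\int_{R^\eps}\{f^\eps\varphi-a(W_\eps)\cdot\nabla\varphi-a(u)\varphi\}\drho,\qquad a(W_\eps)=a(u')[J]_\eps .
\]
Split $\varphi_\eps=V_\eps+r_\eps$ with $V_\eps=M\varphi_\eps$. By Lemma \ref{mean}, $V_\eps$ is bounded in $W^{1,p}(0,1)$, and $r_\eps$ is bounded with $Mr_\eps=0$.

In $\mathcal R_\eps(r_\eps)$, the first and third terms tend to zero by \eqref{small} and ($\mathbf{H_f}$). The second is, up to sign, the integral in (C) with $\sigma=a(u')$. That integral is at most $C\|\sigma\|_\infty$ in absolute value, and $a(u')$ is a uniform limit of functions in $C_0^\infty(0,1)$. So this term tends to zero too.

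In $\mathcal R_\eps(V_\eps)$ we integrate first in $y$, using (B), and then apply \eqref{P0} with $\phi=V_\eps$:
\begin{align*}
\mathcal R_\eps(V_\eps)&=\int_0^1\{F^\eps V_\eps-q\av g\,a(u')V_\eps'-g(x/\delta)\,a(u)V_\eps\}\,dx\\
&=\int_0^1\big\{F^\eps-\av g\bar f+(\av g-g(x/\delta))\,a(u)\big\}\,V_\eps\,dx .
\end{align*}
The last expression in braces tends to zero weakly in $L^{p'}(0,1)$, by ($\mathbf{H_f}$) and the periodicity of $g$. The sequence $V_\eps$ is relatively compact in $L^p(0,1)$. Hence $\mathcal R_\eps(V_\eps)\to0$.

\emph{Step 3: conclusion.}
Testing \eqref{P} with $\varphi_\eps$ gives
\[
\int_{R^\eps}\{(a(\nabla u_\eps)-a(W_\eps))\cdot\nabla\varphi_\eps+(a(u_\eps)-a(u))\varphi_\eps\}\drho=\mathcal R_\eps(\varphi_\eps)\to0 .
\]
The two differences of values of $a$ are bounded in $\tn{\cdot}_{p'}$. By \eqref{w} we may therefore replace $\nabla\varphi_\eps$ by $\nabla u_\eps-W_\eps$ and $\varphi_\eps$ by $u_\eps-u$, which gives
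\[
\int_{R^\eps}\{m(\nabla u_\eps,W_\eps)+m(u_\eps,u)\}\drho\to0 .
\]
Now integrate the inequality of Lemma \ref{mono}, let $\eps\to0$ and then $\eta\to0$. This proves \eqref{conv}.
\end{proof}

It remains to translate into the language of \cite{ANP}. Let $I_\eps$ be the union of the periods $[k\delta L,(k+1)\delta L)$, $k=0,1,\dots$, contained in $[0,1]$. The unfolding of a function $\varphi$ on $R^\eps$ is the function on $(0,1)\times Y^*$ given by
\[
T_\eps\varphi(x,y_1,y_2)=\varphi(k\delta L+\delta y_1,\eps y_2)\quad\text{if }x\in[k\delta L,(k+1)\delta L)\subset I_\eps,
\]
and by $0$ if $x\notin I_\eps$. A change of variables in each period gives
\begin{equation}\label{unf}
\int_{(0,1)\times Y^*}T_\eps\varphi=L\int_{R^\eps\cap\{x\in I_\eps\}}\varphi\drho,\qquad\text{hence}\qquad
\|T_\eps\varphi\|_{L^s((0,1)\times Y^*)}\le L^{1/s}\tn{\varphi}_s .
\end{equation}
For $\phi\in C[0,1]$ and $\Phi\in L^p(Y^*)$, dominated convergence gives $T_\eps(\phi[\Phi]_\eps)\to\phi\Phi$ in $L^p((0,1)\times Y^*)$. Also $\nabla_{y_1,y_2}T_\eps u_\eps=(\delta\,T_\eps\partial_xu_\eps,\eps\,T_\eps\partial_yu_\eps)$, which tends to zero in $L^p$ when $u_\eps$ is bounded. Consequently \eqref{conv} implies the strong convergences
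\begin{equation}\label{convT}
T_\eps u_\eps\to u\ \text{ in }L^p((0,1);W^{1,p}(Y^*)),\qquad
T_\eps\nabla u_\eps\to u'E\ \text{ in }L^p((0,1)\times Y^*)^2 .
\end{equation}

For $\alpha\le1$ the assumption of \cite{ANP} on the forcing terms is
\begin{equation}\label{fT}
\tn{f^\eps}_{p'}\le C,\qquad T_\eps f^\eps\rightharpoonup\hat f\ \text{ weakly in }L^{p'}((0,1)\times Y^*),\qquad
\bar f:=\frac1{|Y^*|}\int_{Y^*}\hat f\,dy_1dy_2 .
\end{equation}
This implies ($\mathbf{H_f}$). Indeed, $F^\eps$ is bounded in $L^{p'}(0,1)$ by H\"older's inequality. If $\phi\in C_0^\infty(0,1)$, then $\operatorname{supp}\phi\subset I_\eps$ for small $\eps$, and \eqref{unf} gives
\[
\int_0^1F^\eps\phi\,dx=\frac1L\int_{(0,1)\times Y^*}T_\eps f^\eps\,T_\eps\phi\ \to\ \frac1L\int_{(0,1)\times Y^*}\hat f\phi=\av g\int_0^1\bar f\phi\,dx .
\]

\section{The resonant case: $\alpha=1$.}\label{sres}

Let $v=y_1+\chi$, where $\chi$ minimizes $\int_{Y^*}|(1,0)+\nabla\chi|^p$ among the functions in $W^{1,p}_\#(Y^*)$ with zero mean. The minimizer exists and is unique, by strict convexity and the Poincar\'e--Wirtinger inequality in $Y^*$. That inequality follows from the proof of Lemma \ref{mean}, carried out in $Y^*$, and the same inequality in $(0,L)$. Equivalently, $v$ solves the cell problem
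\begin{equation}\label{cell}
\int_{Y^*}a(\nabla v)\cdot\nabla\psi\,dy_1dy_2=0\quad\forall\psi\in W^{1,p}_\#(Y^*),\qquad
v-y_1\in W^{1,p}_\#(Y^*),\qquad\int_{Y^*}(v-y_1)=0 .
\end{equation}

\begin{theorem}\label{thres}
Let $\alpha=1$ and assume {\rm($\mathbf{H_g}$)} and \eqref{fT}. Then
\[
q=\frac1{|Y^*|}\int_{Y^*}|\nabla v|^{p-2}\partial_{y_1}v\,dy_1dy_2
\]
is positive. Let $u$ be the solution of \eqref{P0}, and let $u_1=u'(x)\chi(y_1,y_2)\in L^p((0,1);W^{1,p}_\#(Y^*))$. Then, strongly,
\begin{gather*}
T_\eps u_\eps\to u\quad\text{in }L^p((0,1);W^{1,p}(Y^*)),\\
T_\eps\nabla u_\eps\to(u',0)+\nabla_{y_1,y_2}u_1=u'\nabla v\quad\text{in }L^p((0,1)\times Y^*)^2 .
\end{gather*}
\end{theorem}

\begin{proof}
Taking $\psi=\chi$ in \eqref{cell} gives $q|Y^*|=\int_{Y^*}|\nabla v|^p$. This is positive because $y_1$ is not periodic. By \eqref{convT}, it suffices to check the conditions of Proposition \ref{main} for $E=\nabla v$.

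(A) Let $\chi_\eps\in W^{1,p}_\#(Y^*)$ be the truncation of $\chi$ at the levels $\pm\eps^{-1/2}$, and set $X_\eps=x+\eps[\chi_\eps]_\eps$. Then $|X_\eps-x|\le\eps^{1/2}$ and $\nabla X_\eps-[E]_\eps=[\nabla\chi_\eps-\nabla\chi]_\eps$. Since $\nabla\chi_\eps\to\nabla\chi$ in $L^p(Y^*)$, we conclude by \eqref{osc}.

(B) Testing \eqref{cell} with smooth periodic functions of $y_1$ alone shows that $\int_0^{g(y_1)}J_1\,dy_2$ is constant. Its mean over $(0,L)$ is $q|Y^*|/L=q\av g$.

(C) Extend $\sigma r_\eps$ by zero for $x\notin(0,1)$. The locally finite sum $\psi(y_1,y_2)=\sum_{k\in\mathbb Z}(\sigma r_\eps)(\eps(y_1+kL),\eps y_2)$ belongs to $W^{1,p}_\#(Y^*)$. For this $\psi$, equation \eqref{cell} reads $\int_{R^\eps}[J]_\eps\cdot\nabla(\sigma r_\eps)\drho=0$. Hence, by \eqref{osc} and \eqref{small},
\[
\Big|\int_{R^\eps}\sigma[J]_\eps\cdot\nabla r_\eps\drho\Big|=\Big|\int_{R^\eps}\sigma'[J_1]_\eps\,r_\eps\drho\Big|\le C\eps .\qedhere
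\]
\end{proof}

The corrector result is part of \eqref{conv}, and its unfolded form follows from \eqref{unf}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thres}, the field $W_\eps=u'(x)\nabla v(x/\eps,y/\eps)$ satisfies
\begin{equation}\label{corr}
\tn{u_\eps-u}_p\to0,\qquad\tn{\nabla u_\eps-W_\eps}_p\to0,\qquad
\|T_\eps\nabla u_\eps-T_\eps W_\eps\|_{L^p((0,1)\times Y^*)}\to0 .
\end{equation}
\end{corollary}

\section{Weak oscillation case: $\alpha<1$.}\label{sweak}

Here the cell function is explicit. Set
\[
h=\frac{g^{1-p'}}{\av{g^{1-p'}}},\qquad\chi(y_1)=\int_0^{y_1}(h(t)-1)\,dt .
\]
Since $h$ is bounded and $\av h=1$, the function $\chi$ is Lipschitz and $L$-periodic.

\begin{theorem}\label{thweak}
Let $0<\alpha<1$ and assume {\rm($\mathbf{H_g}$)} and \eqref{fT}. Let $u$ be the solution of \eqref{P0} with
\[
q=\frac1{\av g\av{g^{1-p'}}^{p-1}},
\]
and let $u_1=u'(x)\chi(y_1)\in L^p((0,1);W^{1,p}_\#(Y^*))$, so that $\partial_{y_2}u_1=0$. Then, strongly,
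\begin{gather*}
T_\eps u_\eps\to u\quad\text{in }L^p((0,1);W^{1,p}(Y^*)),\\
T_\eps\nabla u_\eps\to(u'+\partial_{y_1}u_1,0)=(u'h,0)\quad\text{in }L^p((0,1)\times Y^*)^2 .
\end{gather*}
\end{theorem}

\begin{proof}
We apply Proposition \ref{main} and \eqref{convT} with $E=(h(y_1),0)$, so that $J=(h^{p-1},0)$.

(A) The function $X_\eps=x+\delta\chi(x/\delta)$ satisfies $|X_\eps-x|\le C\delta$ and $\nabla X_\eps=[E]_\eps$.

(B) Since $(p'-1)(p-1)=1$, we have $g\,h^{p-1}=\av{g^{1-p'}}^{1-p}=q\av g$.

(C) Given $\eta>0$, choose $\Phi\in C_0^\infty(Y^*)$ with $\|J_1-\Phi\|_{L^{p'}(Y^*)}\le\eta$. Then $\sigma[\Phi]_\eps\in C_0^\infty(R^\eps)$, and its $x$-derivative is bounded by $C_\Phi/\delta$. Using \eqref{osc}, an integration by parts and \eqref{small},
\[
\Big|\int_{R^\eps}\sigma[J_1]_\eps\,\partial_xr_\eps\drho\Big|
\le C\eta+\Big|\int_{R^\eps}\partial_x(\sigma[\Phi]_\eps)\,r_\eps\drho\Big|
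\le C\eta+C\,C_\Phi\,\eps^{1-\alpha},
\]
with $C$ independent of $\eta$. Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

As before, \eqref{conv} and \eqref{unf} give the corrector.

\begin{corollary}
Under the hypotheses of Theorem \ref{thweak}, the convergences \eqref{corr} hold with $W_\eps=(u'(x)h(x/\eps^\alpha),0)$.
\end{corollary}

\section{The strong oscillation case: $\alpha>1$.}\label{sstrong}

In this case the corrected coordinate equals $x$ below the height $\eps g_0$. Above a transition layer of height $\delta$, it is constant on each tooth of the boundary. As in \cite{ANP}, the bound on $f^\eps$ is stated in the unscaled norm, which is weaker than a bound on $\tn{f^\eps}_{p'}$.

\begin{theorem}\label{thstrong}
Let $\alpha>1$ and assume {\rm($\mathbf{H_g}$)}. Suppose that $\|f^\eps\|_{L^{p'}(R^\eps)}\le C$ and that
\[
\frac1\eps\int_0^{\eps g(x/\eps^\alpha)}f^\eps(x,y)\,dy\rightharpoonup\hat f\quad\text{weakly in }L^{p'}(0,1).
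\]
Let $u$ be the solution of \eqref{P0} with $q=g_0/\av g$ and $\bar f=\hat f/\av g$. Then
\[
\tn{u_\eps-u}_p\to0\qquad\text{and}\qquad T_\eps u_\eps\to u\ \text{ strongly in }L^p((0,1);W^{1,p}(Y^*)).
\]
\end{theorem}

\begin{proof}
Hypothesis ($\mathbf{H_f}$) holds because $\eps\tn{f^\eps}_{p'}=\eps^{1/p}\|f^\eps\|_{L^{p'}(R^\eps)}\to0$. We apply Proposition \ref{main} and \eqref{convT} with $E=J=(\mathbf 1_{\{y_2<g_0\}},0)$.

(A) Choose $y_0$ with $g(y_0)=g_0$. Let $s$ be the $L$-periodic function with $s(t)=t-y_0$ on $[y_0,y_0+L)$, and define
\[
X_\eps(x,y)=x-\delta\,s(x/\delta)\,\theta_\eps(y),\qquad
\theta_\eps(y)=\min\Big\{1,\frac{(y-\eps g_0)^+}{\delta}\Big\}.
\]
The function $s(x/\delta)$ jumps only on the lines $x/\delta\in y_0+L\mathbb Z$. These lines meet $R^\eps$ only in the open set $\{y<\eps g_0\}$, where $\theta_\eps=0$. So $X_\eps$ is locally Lipschitz in $R^\eps$, with $|X_\eps-x|\le\delta L$ and
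\[
\nabla X_\eps=\big(1-\theta_\eps(y),\,-\delta\,s(x/\delta)\,\theta_\eps'(y)\big).
\]
This gradient is bounded by $1+L$, and it equals $[E]_\eps$ outside the layer $\eps g_0\le y\le\eps g_0+\delta$. The $\rho_\eps$-measure of the layer is at most $\delta/\eps=\eps^{\alpha-1}\to0$.

(B) The flux is $g_0=q\av g$.

(C) The integral equals $g_0\int_0^1\sigma\,(Mr_\eps)'\,dx=0$.
\end{proof}

To state the corrector result, let $R^\eps_-=(0,1)\times(0,\eps g_0)$, $R^\eps_+=R^\eps\cap\{y>\eps g_0\}$, $R_-=(0,1)\times(0,g_0)$ and $Y^*_+=Y^*\cap\{y_2>g_0\}$. For $(x,y)\in R_-$ put $\Pi_\eps\varphi(x,y)=\varphi(x,\eps y)$.

\begin{corollary}\label{corstrong}
Under the hypotheses of Theorem \ref{thstrong} we have $\eps^{-1}\int_{R^\eps_+}|\nabla u_\eps|^p\,dxdy\to0$ and, strongly,
\begin{gather*}
\Pi_\eps u_\eps\to u\ \text{ in }W^{1,p}(R_-),\qquad\Pi_\eps\nabla u_\eps\to(u',0)\ \text{ in }L^p(R_-)^2,\\
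\Pi_\eps a(\nabla u_\eps)\to(a(u'),0)\ \text{ in }L^{p'}(R_-)^2,\qquad
T_\eps a(\nabla u_\eps)\to0\ \text{ in }L^{p'}((0,1)\times Y^*_+)^2 .
\end{gather*}
\end{corollary}

\begin{proof}
Here $W_\eps=(u',0)$ in $R^\eps_-$ and $W_\eps=0$ in $R^\eps_+$. Moreover, $\Pi_\eps$ is an isometry from $L^s(R^\eps_-,\rho_\eps)$ onto $L^s(R_-)$, and $\nabla\Pi_\eps u_\eps=(\Pi_\eps\partial_xu_\eps,\eps\,\Pi_\eps\partial_yu_\eps)$. Every assertion is thus obtained by restricting \eqref{conv} to $R^\eps_-$ or $R^\eps_+$, using \eqref{unf} for the last one.
\end{proof}

\begin{remark}
We have corrected three misprints in the statements of the arXiv version of \cite{ANP}, in each case following what is proved there. In its resonant theorem, the lower-order term of the limit equation is printed with $\partial_xu$ in place of $u$, and the unfolded derivatives are said to converge in $L^p((0,1);W^{1,p}(Y^*))$ in place of $L^p((0,1)\times Y^*)$. In its last corollary, the fluxes are said to converge in $L^p$ in place of $L^{p'}$.
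\end{remark}

\end{document}
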